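\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\zt}{\zeta}
\newcommand{\dt}{\delta}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pH}{{}^p\!H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
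\title{Poles of extremal projectors and\\ complete reducibility of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any two irreducible highest weight modules over a semi-simple quantum group, we express the radical of the contravariant form on the singular vectors of their tensor product through the poles of the shifted extremal projector. No regularity assumption is needed. The orders of these poles give the sizes of the Jordan blocks of the Casimir operator. In particular, the tensor product is completely reducible if and only if the Casimir operator is diagonalizable on it.
\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 32S60.}

\section{Introduction}
This paper takes up the problem studied by Mudrov in \cite{M1,M2}: to decide when a tensor product $V\tp Z$ of irreducible highest weight modules over $U_q(\g)$ is completely reducible. By \cite{M1}, this happens exactly when the contravariant form is non-degenerate on singular vectors; see also \cite{Co} for Lie superalgebras. The singular vectors are parameterized by a subspace $V_Z^+\subset V$, on which the form becomes the extremal twist $\theta_{V,Z}$. The main result of \cite{M2}, Theorem 3.2, identifies $\theta_{V,Z}^{-1}$ with the extremal projector $p_\g(\zt)$ shifted by the highest weight of $Z$. The case of Verma modules goes back to \cite{EV}.

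That theorem assumes that the projector can be regularized on a suitable subspace of $V\tp Z$, with singular vectors as its values. Assumptions of this kind are also made in the subsequent work \cite{M3}. The assumption of \cite{M2} already forces complete reducibility (Section \ref{Sec_reg}), so the theorem does not apply when complete reducibility fails.

We remove the assumption. Let $F^kV$ consist of the limits at $t=0$ of the vectors $t^kp_\g(\zt+t\rho)w(t)$, where $w(t)$ is regular and the limit exists. Thus $F^1V$ records the directions in which the projector has poles. Theorem \ref{main} states that, for all irreducible $V$ and $Z$, with arbitrary complex highest weights, and all $q$ that are not roots of unity,
$$
V_Z^+\subset F^0V,\qquad \ker\theta_{V,Z}=V_Z^+\cap F^1V .
$$
It also identifies $V_Z^+\cap F^kV$ with the singular vectors in the image of the $k$-th power of the nilpotent part of the Casimir operator. So the projector gives a necessary and sufficient condition for complete reducibility. A second such condition follows: the Casimir operator, or equivalently the square of the braiding, must be diagonalizable on $V\tp Z$. The latter criterion holds for $U(\g)$ as well.

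One might hope for more: that $\lim p_\g(\zt+t\rho)$ inverts $\theta_{V,Z}$ whenever it exists, or that complete reducibility is equivalent to the absence of all poles. We disprove both statements in Section \ref{Sec_reg}.

The proof is geometric. We realize singular vectors as intersection cohomology of a configuration space and show that the filtrations above coincide with its weight filtration. The realization of quantum group modules by twisted cycles is due to \cite{FW,SV}. That of irreducible modules by intersection complexes is due to Finkelberg and Schechtman \cite{FS,BFS}. We derive the version needed here, with complex weights, in Section \ref{Sec_conf}. The map from compactly supported to ordinary cohomology was related to tensor invariants by Looijenga, see \cite{BBM}. The idea of comparing a Jantzen filtration with a weight filtration comes from Beilinson and Bernstein \cite{BB}; see \cite{FH} for $R$-matrices of quantum loop algebras. The Casimir criterion is suggested by the description of tensor products as nearby cycles in \cite{FS}, together with Gabber's monodromy theorem. For finite dimensional $V$ it is akin to the relative hard Lefschetz theorem of \cite{EW}. We have not found it stated in the literature. Our local systems need not be unitary, so the weights we use are those of the twistor theory of Sabbah and Mochizuki \cite{Sa,Mo1,Mo2}.

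\section{Quantized universal enveloping algebras}
We follow the conventions of \cite{M2}. Let $\g$ be a complex semi-simple Lie algebra with Cartan subalgebra $\h$, simple roots $\Pi$, positive roots $\mathrm R^+$ and Weyl vector $\rho$. The inner product is scaled so that $(\al,\al)\in2\N$ for all roots. The number $q\in\C^\times$ is not a root of unity, and a value of $\log q$ is fixed. Put $q_\al=q^{(\al,\al)/2}$ and $[z]_q=(q^z-q^{-z})/(q-q^{-1})$. The generators $e_\al,f_\al,q^{\pm h_\al}$ of $U_q(\g)$ satisfy
$$
[e_\al,f_{\al'}]=\dt_{\al,\al'}\frac{q^{h_\al}-q^{-h_\al}}{q_\al-q_\al^{-1}},
$$
$$
\Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp1+q^{-h_\al}\tp f_\al ,
$$
and $q^{h_\al}$ acts by $q^{(\xi,\al)}$ on vectors of weight $\xi$. For a module $M$, we write $M[\xi]$ for a weight space, $M^+$ for the span of singular vectors, and $\g_-M=\sum_\al f_\al M$.

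Throughout, $V$ and $Z$ are irreducible modules with highest weights $\nu,\zt$ and highest vectors $1_V,1_Z$, and $N=V\tp Z$. We fix a non-negative integer combination $\bt=\sum_{\al\in\Pi}\bt_\al\al$ and put
$$
\mu=\nu-\bt,\qquad \la=\nu+\zt-\bt .
$$

\subsection{Extremal twist and Casimir operator}
The product of the contravariant forms is non-degenerate on $N$, and $N^+$ is the orthogonal complement of $\g_-N$. Hence
\begin{equation}\label{dim}
\dim N^+[\la]=\dim (N/\g_-N)[\la],
\end{equation}
and the radical of the form on $N^+$ is $N^+\cap\g_-N$. The map $\bar\dt(v\tp z)=v\langle1_Z,z\rangle$ takes $N^+$ isomorphically onto a subspace $V_Z^+\subset V$. The extremal twist $\theta_{V,Z}$ is the form transported to $V_Z^+$, viewed as a map to the dual space. Thus $\ker\theta_{V,Z}=\bar\dt(N^+\cap\g_-N)$.

\begin{thm}[\cite{M1}]\label{criterion}
The module $V\tp Z$ is completely reducible if and only if $\ker\theta_{V,Z}=0$.
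\end{thm}

Put $c(\xi)=(\xi,\xi+2\rho)$. Drinfeld's Casimir element $\vb$ acts by a natural endomorphism on modules with weights bounded from above \cite{D1}. It equals $q^{-c(\xi)}$ on a module of highest weight $\xi$, and $\Delta(\vb)=(\mathcal R_{21}\mathcal R)^{-1}(\vb\tp\vb)$, where $\mathcal R$ is the universal $R$-matrix. We denote by $\Omega$ the operator equal to $q^{c(\xi)}\vb$ on each weight space of weight $\xi$. It is a series of elements of $U_q(\g)$ that terminates on every vector, and it fixes singular vectors.

\subsection{Extremal projector and its poles}
For $U_q(\mathfrak{sl}(2))$ set
$$
p(z)=\sum_{k\geqslant0}f^ke^k\frac{(-1)^kq^{k(z-1)}}{[k]_q!\prod_{i=1}^k[h+z+i]_q}.
$$
Choose a normal ordering of $\mathrm R^+$, and let $p_\al(z)$ be the image of $p(z)$ under the embedding defined by the root vectors of $\al\in\mathrm R^+$. The shifted extremal projector is the ordered product
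$$
p_\g(\xi)=\prod_{\al\in\mathrm R^+}p_\al\bigl((\xi+\rho,\al^\vee)\bigr).
$$
On a module $M$ where its denominators are invertible, $p_\g=p_\g(0)$ is the projector onto $M^+$ along $\g_-M$, \cite{AST,KT}.

Fix $\eta\in\h^*$ with $(\eta,\al)$ a positive integer for all $\al\in\Pi$, for instance $\eta=\rho$. Put $A=\C[[t]]$ and $K=\C((t))$, and let $V_A,V_K$ be the weight-wise extensions of scalars. Then $P(t)=p_\g(\zt+t\eta)$ is an operator on $V_K[\mu]$. For $k\geqslant0$ define
\begin{equation}\label{filtration}
F^kV[\mu]=\bigl\{v(0)\ \big|\ v(t)\in V_A[\mu]\cap t^kP(t)V_A[\mu]\bigr\},
\end{equation}
and let $F^kV$ be the sum over all $\mu$. This is a decreasing filtration, computed by bringing the matrix $P(t)$ to Smith normal form. One has $F^1V[\mu]=0$ exactly when $P(t)$ is regular on $V[\mu]$.

Let $M_A\subset M_K$ be the Verma modules of highest weight $\zt+t\eta$ over $A$ and $K$. The module $M_K$ is irreducible. Put $N_A=V\tp M_A$ and $N_K=V\tp M_K$; for these modules $[\la]$ stands for the weight $\la+t\eta$. The denominators of $p_\g$ are invertible on $N_K$. Therefore $N_K=N_K^+\oplus\g_-N_K$, and $N_K$ is generated by singular vectors. Consider two lattices in $N_K^+[\la]$:
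$$
L=\{u\mid\bar\dt u\in V_A\},\qquad L'=p_\g N_A[\la].
$$

\begin{lemma}\label{lattices_alg}
The space $F^kV[\mu]$ consists of the values at $t=0$ of $\bar\dt u$ for $u\in L\cap t^kL'$.
\end{lemma}
\begin{proof}
The map $\bar\dt\colon N_K^+[\la]\to V_K[\mu]$ is bijective and takes $L$ to $V_A[\mu]$. The formula for $\Delta(f_\al)$ gives $N_A=V_A\tp1+\g_-N_A$. By \cite[Proposition 3.1]{M2}, applied at a generic weight, $\bar\dt\,p_\g(w\tp1)=P(t)w$. Hence $\bar\dt L'=P(t)V_A[\mu]$.
\end{proof}

\subsection{Modules of words}\label{Sec_words}
For $\xi\in\h^*$ let $\Sc_\xi$ have a basis of words $[\al_k\ldots\al_1]$ in the simple roots. Put $\xi_j=\xi-\al_1-\dots-\al_j$, and give this word the weight $\xi_k$. Let $\partial_\al$ delete the leftmost letter if it is $\al$, and kill all other words. Set $e_\al=q^{h_\al}\partial_\al/(q_\al-q_\al^{-1})$ and
\begin{equation}\label{shuffle}
f_\al[\al_k\ldots\al_1]=q^{-(\al,\xi_k)}\sum_{j=0}^k\bigl(q^{(\al,\xi_j)}-q^{-(\al,\xi_j)}\bigr)[\al_k\ldots\al_{j+1}\,\al\,\al_j\ldots\al_1].
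\end{equation}
Then $\partial_\al f_{\al'}=q^{(\al,\al')}f_{\al'}\partial_\al+\dt_{\al,\al'}(1-q^{-2h_\al})$, which is the required relation for $[e_\al,f_{\al'}]$. The only singular vectors are the multiples of the empty word $[\,]$. So $[\,]$ generates an irreducible highest weight module over the algebra without Serre relations. By uniqueness, it is the irreducible $U_q(\g)$-module of highest weight $\xi$.

We thus embed $N$ in $\Sc_\nu\tp\Sc_\zt$, with the action given by $\Delta$. A tensor is singular if and only if it is killed by all the operators
\begin{equation}\label{singular}
\partial_\al\tp1+q^{-h_\al}\tp\partial_\al .
\end{equation}
These equations determine a singular tensor recursively from its component in $\Sc_\nu\tp[\,]$, that is, from its image under $\bar\dt$.

The same construction over $A$ gives a module $\Sc_A$ of weight $\zt+t\eta$ and an embedding $N_A\subset\Sc_\nu\tp\Sc_A$. Reduction modulo $t$ maps $N_A$ onto $N$. The recursion involves no division by $t$, so
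\begin{equation}\label{saturated}
L=N_K^+[\la]\cap(\Sc_\nu\tp\Sc_A).
\end{equation}

\section{Tensor products and configuration spaces}\label{Sec_conf}
All functors on sheaves are derived. We use the standard properties of perverse sheaves \cite{BBD,KS}, in particular Artin's theorem: for an affine map $h$, the functor $h_*$ is right $t$-exact and $h_!$ is left $t$-exact.

Put $n=\sum\bt_\al$. The case $n=0$ is trivial, so let $n>0$. Let
$$
X=\prod_{\al\in\Pi}\mathrm{Sym}^{\bt_\al}\C\simeq\C^n
$$
be the space of configurations of $n$ moving points, $\bt_\al$ of which have colour $\al$. A point of colour $\al$ has charge $-\al$. We add two fixed points, $-1$ and $0$, with charges $\nu$ and $\zt$. Stratify $X$ by the coincidences among all these points. Sheaves on $X$ are assumed constructible for this stratification. The open stratum $\iota\colon X^\circ\to X$ is the complement of a hypersurface. For $C\subset\C$, let $C^{(n)}\subset X$ be the set of configurations contained in $C$.

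Write $q=e^{\pi i\kappa}$ and number the moving points. Consider the multivalued function $\prod(x-y)^{\kappa(\xi_x,\xi_y)}$, where $\xi_x$ is the charge of $x$ and the product is over pairs containing a moving point. By a branch we mean a non-zero multiple of one of its determinations. At a real configuration, the \emph{standard} branch is $\prod|x-y|^{\kappa(\xi_x,\xi_y)}$. A counterclockwise half-turn of $x$ around $y$ contributes the factor $q^{(\xi_x,\xi_y)}$.

The branches span a local system. Twist it by the sign of renumberings and descend it to a local system $\Lc$ on $X^\circ$. If each moving point runs along an oriented curve and a branch is chosen, we obtain a chain with coefficients in $\Lc$ that does not depend on the numbering. Define perverse sheaves
$$
\Fc_!=\iota_!\Lc[n],\qquad \Fc_*=\iota_*\Lc[n],\qquad \Pc=\im(\Fc_!\to\Fc_*).
$$
For closed $C\subset X$, the group $H^0_C(X,\Fc_*)$ is the $n$-th Borel--Moore homology of $C\cap X^\circ$ with coefficients in $\Lc$. A cycle in $X^\circ$ that is closed in $X$ also defines a class for $\Fc_!$.

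We will use two regular functions on $X$,
$$
\ell=\sum_x x,\qquad g=\prod_x x^{(\eta,\al_x)},
$$
where $x$ runs over the moving points and $\al_x$ is its colour. Let $j\colon Y\to X$ be the affine open subset $g\neq0$, and put $\Pc_Y=j^*\Pc$. Let $\Kc$ be the rank one local system of $A$-modules on $\C^\times$ with monodromy $s=q^{-2t}$. Replacing $\zt$ by $\zt+t\eta$ tensors $\Lc$ with $g^*\Kc$. We mark the resulting sheaves with a subscript $A$ or $K$; in particular, $\Pc_A=\Pc_Y\tp g^*\Kc$ is a sheaf on $Y$. Their cohomology over $A$ is computed by perfect complexes and commutes with change of coefficients.

Since $s$ is transcendental over $\C$, the operator $s\tau-1$ is invertible over $K$ for any monodromy operator $\tau$ defined over $\C$. Applied to nearby cycles of $g$, this gives
\begin{equation}\label{clean}
j_!\Pc_A\tp K=j_*\Pc_A\tp K=\Pc_K ,
\end{equation}
where $\Pc_K$ is the intersection complex of $\Lc_K$ on $X$. Lemma \ref{exact} and Proposition \ref{dictionary} below hold over $K$ as well as over $\C$, with the same proofs.

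\subsection{An exact functor}
Let $R\subset\C$ be the union of the two closed vertical rays going up from $-1$ and $0$. For $r\geqslant2$ let $\Sigma$ be the half-strip $|\mathrm{Re}\,z|\leqslant r$, $\mathrm{Im}\,z\geqslant-r$. For $r'\geqslant nr$ let $B=\{\mathrm{Im}\,\ell\geqslant-r'\}\subset X$. Put
$$
E(\Fc)=H^0_{R^{(n)}}(X,\Fc).
$$
For a constructible complex $\Gc$ on $\C$, let $\Phi(\Gc)$ be its cohomology with supports in $\{\mathrm{Im}\,z\geqslant-r'\}$, for large $r'$. This is the sum of the vanishing cycles of $\Gc$, so $\Phi$ is $t$-exact.

\begin{lemma}\label{exact}
Let $\Fc$ be a perverse sheaf on $X$.
\begin{enumerate}
\item[(a)] The cohomologies of $\Fc$ with supports in $R^{(n)}$, $\Sigma^{(n)}$ and $B$ coincide and are concentrated in degree $0$. Thus $E$ is exact, and $E(\Fc)=\Phi(\ell_*\Fc)$.
\item[(b)] The map $H^0_c(X,\Fc)\to E(\Fc)$ is injective, and the map $E(\Fc)\to H^0(X,\Fc)$ is surjective.
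\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a bounded smooth vector field on $\C$ as follows. Its horizontal component depends only on $\mathrm{Re}\,z$, and vanishes only at $-1$ and $0$, which attract, and at $-1/2$, which repels. Its vertical component vanishes at the points $-1,0$, is positive elsewhere, and equals $1$ outside small discs around them.

The flow acts on $X$ and preserves the strata. It maps each of $\Sigma^{(n)}$ and $B$ into itself, and the intersection of all forward images is $R^{(n)}$. Indeed, $R$ is the set of points whose backward trajectory has imaginary part bounded from below. Since $\Fc$ is locally constant along trajectories, homotopy invariance applied to the increasing open complements shows that the three cohomologies coincide.

They equal $\Phi(\ell_*\Fc)$, which lies in degrees $\leqslant0$ by Artin's theorem. On the other hand, $R^{(n)}$ meets a stratum of complex dimension $d$ in a submanifold of real dimension $d$. The $!$-restriction of $\Fc$ to the stratum is locally constant and lies in degrees $\geqslant-d$. So every stratum contributes in degrees $\geqslant0$ only.

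(b) Over the half-plane $\mathrm{Im}\,z<-r'$, the complex $\ell_*\Fc$ is constant and lies in degrees $\leqslant-1$. This gives surjectivity.

Let $R_-$ be the pair of downward rays from $-1$ and $0$, and $\mathbb D$ the Verdier duality. The set $B\cap R_-^{(n)}$ is compact, so there is a pairing
\begin{equation}\label{pairing}
E(\Fc)\times H^0_{R_-^{(n)}}(X,\mathbb D\Fc)\to\C .
\end{equation}
It is compatible with the perfect pairing of $H^0_c(X,\Fc)$ and $H^0(X,\mathbb D\Fc)$. The second space in (\ref{pairing}) maps onto $H^0(X,\mathbb D\Fc)$, by the reflected argument. Injectivity follows.
\end{proof}

\subsection{Singular vectors}
\begin{propn}\label{dictionary}
The maps $H^0_c(X,\Pc)\to E(\Pc)\to H^0(X,\Pc)$ are identified with the natural maps
$$
N^+[\la]\to N[\la]\to(N/\g_-N)[\la].
$$
\end{propn}
\begin{proof}
i) \emph{Words.} The set $R^{(n)}\cap X^\circ$ is a disjoint union of cells, labelled by the pairs of words read from the top down on the two rays. Orient all coordinates upwards. To define the standard branch on a cell, slide the points close to the bases of their rays and turn the rays counterclockwise onto the real axis. This identifies $E(\Fc_*)$ with $(\Sc_\nu\tp\Sc_\zt)[\la]$.

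ii) \emph{Loops.} Let a ray with base charge $\xi$ carry the word $[\al_k\ldots\al_1]$. Add a point of colour $\al$ that descends on the right of the ray, passes below its base, and ascends on the left. Take the branch that is standard when the new point is to the left of this group of points.

Contract the loop onto the ray. The ascending side reaches the position between $\al_{j+1}$ and $\al_j$ by passing below $\al_k,\dots,\al_{j+1}$, which gives the factor $q^{(\al,\xi_j-\xi_k)}$. The descending side reaches it by passing below the whole group, and then back above the base and $\al_1,\dots,\al_j$. Together with its orientation, this gives $-q^{-(\al,\xi_k+\xi_j)}$. So the loop acts by (\ref{shuffle}).

A loop around both rays splits into a loop around each. The right one is reached by passing below the left group, which gives the factor $q^{-h_\al}\tp1$. Hence a loop around both rays acts as $\Delta(f_\al)$.

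iii) \emph{The space $E(\Pc)$.} For each pair of words of total weight $\la$, take disjoint nested loops around the two rays, with colours given by the words. Their product is a cycle closed in $X$, so it gives a class in $E(\Fc_!)$. It meets $R_-^{(n)}$ transversally in a single point, which lies in the cell labelled by the same pair of words. By (\ref{pairing}), these classes are linearly independent.

The stalks of $\Fc_!$ and $\Fc_*$ have equal Euler characteristics, because a local complement of a hypersurface has Euler characteristic zero. Hence $\dim E(\Fc_!)=\dim E(\Fc_*)$, and the loop classes form a basis of $E(\Fc_!)$. By ii), their images in $E(\Fc_*)$ are, up to invertible factors, the tensors $f1_V\tp f'1_Z$, where $f,f'$ are monomials in the $f_\al$. Since $E$ is exact, $E(\Pc)=N[\la]$.

iv) \emph{Compact supports.} Contracting $\C$ onto $I=[-1,0]$ by a flow, we see that $H^0_c(X,\Fc_*)$ has a basis of cells of $I^{(n)}\cap X^\circ$. Take the cell with colours $a_1,\dots,a_n$ from left to right. Deform $I$ into an arch going up the left ray and down the right one, and push its top to infinity. The cell becomes
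$$
\sum_{m=0}^nc_m\,[a_m\ldots a_1]\tp[a_{m+1}\ldots a_n],\qquad c_m\neq0 .
$$
Carrying $a_m$ over the top reverses its orientation and turns it clockwise past the remaining left group, of charge $\xi=\nu-a_1-\dots-a_{m-1}$. Thus $c_{m-1}=-q^{(a_m,\xi)}c_m$. These equalities say that the sum is killed by (\ref{singular}). The components $c_n[a_n\ldots a_1]$ form a basis of $\Sc_\nu[\mu]$. Therefore $H^0_c(X,\Fc_*)$ is the space of all singular tensors in $E(\Fc_*)$.

The functor $H^0_c(X,\cdot)$ is left exact on perverse sheaves. Applying Lemma \ref{exact}(b) to $\Fc_*/\Pc$, we get
$$
H^0_c(X,\Pc)=E(\Pc)\cap H^0_c(X,\Fc_*)=N^+[\la].
$$

v) \emph{Ordinary cohomology.} Consider a cycle of nested loops together with one more loop enclosing all of them and both rays. It bounds the chain in which the last point fills the exterior of its loop. This chain lies in $X^\circ$ and is closed in $X$. So the cycle vanishes in $H^0(X,\Fc_!)$, and by ii) the surjection $E(\Pc)\to H^0(X,\Pc)$ kills $(\g_-N)[\la]$.

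Complex conjugation on $X$ inverts the monodromies of $\Lc$, so it takes $\Pc$ to $\mathbb D\Pc$. Hence $\dim H^0(X,\Pc)=\dim H^0_c(X,\Pc)$. By iv) and (\ref{dim}), the kernel is exactly $(\g_-N)[\la]$.
\end{proof}

Rotate the half-plane in the definition of $\Phi$ through the angle $2\pi$. This defines a natural automorphism $T$ of $\Phi$, and hence of $E$.

\begin{propn}\label{rotation}
On $E(\Pc)=N[\la]$ one has $T=\Omega$.
\end{propn}
\begin{proof}
First work over $K$. The space $N_K[\la]$ is spanned by vectors $f_{\al_1}\cdots f_{\al_k}u$, with $u$ singular of some weight $\xi$. By the preceding proof, such a vector is the product of a cycle on $I$ and $k$ nested loops. We may take the loops outside a disc that is centred at $0$ and contains $I$.

Rotate the loops about $0$, keeping the inner cycle fixed. This gives a continuous family of cycles supported over the rotating half-planes. After a full turn each outer point has wound once around every other point. With $\gamma=\sum\al_i$, the branch is multiplied by $q$ to the power
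$$
2\sum_{i<m}(\al_i,\al_m)-2(\gamma,\xi)=c(\xi-\gamma)-c(\xi).
$$
This is how $\Omega$ acts on the vector. So $T=\Omega$ on $N_K[\la]$, and hence on $N_A[\la]\subset E(\Fc_{*,A})$. Both operators commute with the reduction $N_A[\la]\to N[\la]$, which is surjective.
\end{proof}

\subsection{The two lattices}
Compactify $X$ to $\bar X=\prod_\al\mathrm{Sym}^{\bt_\al}\mathbb P^1$, a product of projective spaces. Let $D_0$ and $D_\infty$ be the divisors of configurations containing $0$ and $\infty$. They are ample, and both $X=\bar X\setminus D_\infty$ and $X'=\bar X\setminus D_0$ are affine. Let $j'\colon Y\to X'$ be the inclusion.

Locally, $\bar X$ is the product of a space of configurations near $\infty$ and a space of the remaining points. The sheaf $\Pc_A$ is an exterior product, and the two divisors come from different factors. By the K\"unneth formula, the $*$-extension across one divisor commutes with the $!$-extension across the other. Hence
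\begin{equation}\label{swap}
R\Gamma_c(X,j_*\Pc_A)\simeq R\Gamma(X',j'_!\Pc_A),\qquad
R\Gamma_c(X',j'_*\Pc_A)\simeq R\Gamma(X,j_!\Pc_A).
\end{equation}
Modulo $t$, the left-hand sides lie in degrees $\geqslant0$ and the right-hand sides in degrees $\leqslant0$. So these complexes are free $A$-modules in degree $0$. By (\ref{clean}) and Proposition \ref{dictionary}, they are lattices in $H^0_c(X,\Pc_K)=N_K^+[\la]\simeq H^0(X,\Pc_K)$.

\begin{propn}\label{lattices_geom}
One has $H^0_c(X,j_*\Pc_A)=L$ and $H^0(X,j_!\Pc_A)=L'$. The map $H^0_c(X,\Pc)\to H^0_c(X,j_*\Pc_Y)=L/tL$ is injective and compatible with $\bar\dt$.
\end{propn}
\begin{proof}
The functors $j_*$ and $j_!$ are $t$-exact. So $\Pc\subset j_*\Pc_Y\subset\Fc_*$, and $\Fc_!\to j_!\Pc_Y$ is surjective.

By Lemma \ref{exact}, the map $H^0_c(X,j_*\Pc_A)\to E(\Fc_{*,A})=(\Sc_\nu\tp\Sc_A)[\la]$ is injective modulo $t$. Its image is therefore a saturated submodule spanning $N_K^+[\la]$, and it equals $L$ by (\ref{saturated}). The last assertion follows, since both $H^0_c(X,\Pc)$ and $L/tL$ are embedded in $E(\Fc_*)$.

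The map $E(\Fc_!)\to H^0(X,j_!\Pc_Y)$ is surjective. By Nakayama's lemma, the loop classes span $H^0(X,j_!\Pc_A)$. This lattice is thus the image of $N_A[\la]$ in $N_K/\g_-N_K$, which $p_\g$ identifies with $L'$.
\end{proof}

\section{Extremal twist and poles of the projector}
\subsection{The weight filtration}
We use the following results on mixed twistor $\mathcal D$-modules. See \cite{Sa,Mo1} for the pure case and \cite[Chapters 7, 11, 13, 14]{Mo2} for the mixed case. We consider only regular objects with purely imaginary KMS spectrum, and use the same symbol for an object and its underlying perverse sheaf.
\begin{enumerate}
\item[(W1)] The forgetful functor to perverse sheaves is exact and faithful. The operations $h_*,h_!,h^*,h^!$ for algebraic maps, with their adjunction maps, lift to mixed twistor modules. Objects carry an increasing weight filtration $W$, and morphisms are strict for it. The functors $h_!,h^*$ do not increase weights, and $h_*,h^!$ do not decrease them. Pure objects are semi-simple, and simple objects have simple underlying sheaves. Every simple perverse sheaf underlies a polarizable pure object of weight $0$.
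\item[(W2)] Let $\Gc$ be pure of weight $0$ on a curve with a puncture. Let $\tau$ be the monodromy on its generic fibre $\Psi$ at the puncture. The stalk of the $*$-extension there is $\ker(\tau-1)$ in degree $-1$ and $\operatorname{coker}(\tau-1)$ in degree $0$. The cokernel has weights $\geqslant1$, and
$$
W_{-k}\ker(\tau-1)=\ker(\tau-1)\cap\im(\tau-1)^{k-1},\qquad k\geqslant1 .
$$
\item[(W3)] Let $\bar\Pc$ be polarized and pure of weight $0$ on a projective manifold $\bar X$, and let $D$ be an ample divisor. The pairing on $H^0(\bar X,\bar\Pc)$ induced by the polarization is non-degenerate on every subobject killed by the class of $D$ (the Hodge--Riemann relations). With respect to this pairing, the maps
$$
H^0_c(\bar X\setminus D,\bar\Pc)\xrightarrow{\ a\ }H^0(\bar X,\bar\Pc)\xrightarrow{\ b\ }H^0(\bar X\setminus D,\bar\Pc)
$$
are Hermitian adjoint, so that $\ker b=(\im a)^\perp$.
\end{enumerate}
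These results are applied only to sheaves with coefficients in $\C$. We lift $\Pc$ to a pure object of weight $0$. Then $N^+[\la]=H^0_c(X,\Pc)$ has a weight filtration, with $W_0N^+[\la]=N^+[\la]$.

\begin{propn}\label{radical}
The radical of the contravariant form on $N^+[\la]$ is $W_{-1}N^+[\la]$.
\end{propn}
\begin{proof}
Apply (W3) to the intermediate extension $\bar\Pc$ of $\Pc$ to $\bar X$ and to $D=D_\infty$. By Proposition \ref{dictionary}, the radical is $\ker(ba)$. The class of $D_\infty$ vanishes on $X$, so it kills $\im a$. Hence $\im a\cap\ker b=0$, and $\ker(ba)=\ker a$.

The target of $a$ is pure of weight $0$. Its kernel is the image of $H^{-1}(D_\infty,\bar\Pc|_{D_\infty})$, which has weights $\leqslant-1$. Thus $\ker a=W_{-1}$.
\end{proof}

\subsection{Weights and the Casimir operator}
\begin{propn}\label{W-Casimir}
For $k\geqslant1$, one has $W_{-k}N^+[\la]=N^+[\la]\cap(\Omega-1)^kN[\la]$.
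\end{propn}
\begin{proof}
Let $\Gc$ be the image of $\pH^0\ell_!\Pc\to\pH^0\ell_*\Pc$. By (W1) it is pure of weight $0$. Since $\ell$ is proper on $R^{(n)}$, the isomorphism $E(\Pc)\to\Phi(\ell_*\Pc)$ factors through $\Phi(\ell_!\Pc)$. As $\Phi$ is exact, $\Phi(\Gc)=E(\Pc)$, compatibly with $T$.

By Artin's theorem, $H^0_c(X,\Pc)=H^0_c(\C,\pH^0\ell_!\Pc)$. The embedding $H^0_c(X,\Pc)\to E(\Pc)$ thus factors as
$$
H^0_c(X,\Pc)\to H^0_c(\C,\Gc)\to\Phi(\Gc).
$$
The first arrow is injective and strict for the weights. By Proposition \ref{rotation}, it suffices to prove that
\begin{equation}\label{additive}
W_{-k}H^0_c(\C,\Gc)=H^0_c(\C,\Gc)\cap(T-1)^k\Phi(\Gc).
\end{equation}

Discard the constant summands of $\Gc$, which are killed by $H^0_c$ and $\Phi$. Then $H^{-1}(\C,\Gc)=0=H^1_c(\C,\Gc)$. Let $\Psi$ be the generic fibre at $\infty$, with monodromy $\tau$. Comparing $\C$, a punctured neighbourhood of $\infty$, and a half-plane in it, we obtain the exact sequences
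$$
0\to\Psi\xrightarrow{\can}\Phi(\Gc)\to H^0(\C,\Gc)\to0,\qquad
0\to H^0_c(\C,\Gc)\to\Phi(\Gc)\xrightarrow{\var}\Psi\to0 .
$$
With suitable orientations, the Picard--Lefschetz formulas read $\tau-1=\var\circ\can$ and $T-1=\can\circ\var$. Since $\var$ is onto, the right-hand side of (\ref{additive}) equals
$$
\can\bigl(\ker(\tau-1)\cap\im(\tau-1)^{k-1}\bigr).
$$
On $\ker(\tau-1)$, the map $\can$ is the boundary map in the exact sequence
$$
0\to\ker(\tau-1)\to H^0_c(\C,\Gc)\to H^0(\C,\Gc).
$$
The last term has weights $\geqslant0$. Now (W2) and strictness give (\ref{additive}).
\end{proof}

\subsection{Weights and the extremal projector}
Let $j_0\colon\C^\times\to\C$ be the inclusion. For a constructible complex $\Hc$ on $\C^\times$ put
$$
\Gamma(\Hc)=R\Gamma_c\bigl(\C,j_{0*}(\Hc\tp\Kc)\bigr),\qquad
\Gamma'(\Hc)=R\Gamma\bigl(\C,j_{0!}(\Hc\tp\Kc)\bigr).
$$
Functors of this kind are used by Katz in \cite{Ka}. By the argument following (\ref{swap}), they take perverse sheaves to free $A$-modules in degree $0$, and so they are $t$-exact. They vanish on local systems. For perverse $\Hc$, both $\Gamma(\Hc)$ and $\Gamma'(\Hc)$ are lattices in $H^0_c(\C^\times,\Hc\tp\Kc)\tp K$.

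\begin{lemma}\label{curve}
Let $\Gc$ be pure of weight $0$ on $\C^\times$, and write $\Gamma=\Gamma(\Gc)$, $\Gamma'=\Gamma'(\Gc)$. For $k\geqslant0$, the image of $\Gamma\cap t^k\Gamma'$ in $\Gamma/t\Gamma=H^0_c(\C,j_{0*}\Gc)$ is $W_{-k}$.
\end{lemma}
\begin{proof}
Discard the summands of $\Gc$ that are shifted local systems. Then $H^\bullet_c(\C^\times,\Gc)$ and $H^\bullet(\C^\times,\Gc)$ are concentrated in degree $0$. Hence $\Gamma^\circ=H^0_c(\C^\times,\Gc\tp\Kc)$ and $H^0(\C^\times,\Gc\tp\Kc)$ are free, and the other cohomology groups of $\Gc\tp\Kc$ vanish. The Mayer--Vietoris sequence for the four extensions to $\mathbb P^1$,
$$
0\to\Gamma^\circ\to\Gamma\oplus\Gamma'\to H^0(\C^\times,\Gc\tp\Kc)\to0,
$$
shows that $\Gamma^\circ=\Gamma\cap\Gamma'$.

The space $\Gamma^\circ/t\Gamma^\circ=H^0_c(\C^\times,\Gc)$ has weights $\leqslant0$. The cokernel of its map to $\Gamma/t\Gamma$ embeds in the degree $0$ stalk of $j_{0*}\Gc$ at $0$, which has weights $\geqslant1$ by (W2). This proves the case $k=0$.

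Let $k\geqslant1$. We may use $\varpi=s-1$ instead of $t$ as a generator of the maximal ideal of $A$. Let $\Psi,\tau$ be the generic fibre and the monodromy at $\infty$. The quotient $Q=\Gamma'/\Gamma^\circ$ is the cokernel of $s^{-1}\tau-1$ on $\Psi\tp A$. So $Q$ is the generalized $1$-eigenspace of $\tau$, on which $\varpi$ acts as $\tau-1$.

The module $\Gamma\cap\varpi^k\Gamma'=\Gamma^\circ\cap\varpi^k\Gamma'$ consists of the elements $\varpi^kw$ such that the class of $w\in\Gamma'$ in $Q$ is killed by $\varpi^k$. Write $\varpi^kw=\varpi(\varpi^{k-1}w)$. We see that its image in $\Gamma^\circ/\varpi\Gamma^\circ$ is the image of
$$
\ker(\tau-1)\cap\im(\tau-1)^{k-1}
$$
under the connecting map $\ker(\varpi|_Q)\to\Gamma^\circ/\varpi\Gamma^\circ$.

Up to sign, this connecting map is the boundary map at $\infty$ for $\Gc$. Indeed, both come from reducing the triangle $\Gamma^\circ\to\Gamma'\to[\Psi\tp A\to\Psi\tp A]$ modulo $\varpi$. Its composition with the map to $\Gamma/t\Gamma$ is the boundary map in the exact sequence
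$$
0\to\ker(\tau-1)\to H^0_c(\C,j_{0*}\Gc)\to H^0(\C^\times,\Gc).
$$
The last term has weights $\geqslant0$, so the assertion follows from (W2) and strictness.
\end{proof}

\begin{propn}\label{W-proj}
For $k\geqslant0$, one has $\bar\dt\bigl(W_{-k}N^+[\la]\bigr)=V_Z^+\cap F^kV[\mu]$.
\end{propn}
\begin{proof}
Regard $g$ as a map $Y\to\C^\times$. The image $\Gc$ of $\pH^0g_!\Pc_Y\to\pH^0g_*\Pc_Y$ is pure of weight $0$. Consider four families of closed subsets of $Y$:
\begin{enumerate}
\item those that are bounded in $X$;
\item those that are proper over $\C^\times$ and on which $g$ is bounded;
\item those on which $g$ is bounded;
\item those that are closed in $X'$.
\end{enumerate}
Each family is contained in the next one. For the last inclusion, note that $|g|\to\infty$ along $D_\infty\setminus D_0$; here the positivity of $\eta$ is used. Cohomology of $\Pc_A$ with supports in these families gives maps
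$$
L=H^0_c(X,j_*\Pc_A)\to\Gamma(\pH^0g_!\Pc_Y)\to\Gamma(\pH^0g_*\Pc_Y)\to H^0(X',j'_!\Pc_A).
$$
Their composition is the isomorphism (\ref{swap}). The middle arrow has image $\Gamma(\Gc)$, so $L\to\Gamma(\Gc)$ is a split injection of free modules. The first arrow is an isomorphism over $K$, since by (\ref{clean}) both sides become $H^0_c(Y,\Pc_K)$. Therefore $L\simeq\Gamma(\Gc)$.

The same argument with $X',1/g$ in place of $X,g$ gives $L'\simeq\Gamma'(\Gc)$. Over $K$, both isomorphisms become the map $H^0_c(Y,\Pc_K)\to H^0_c(\C^\times,\Gc\tp\Kc)\tp K$. So they identify the pair of lattices $(L,L')$ with $(\Gamma(\Gc),\Gamma'(\Gc))$.

Modulo $t$, the isomorphism $L\simeq\Gamma(\Gc)$ is induced by $g_!j_*\to j_{0*}g_!$ and the projection to $\Gc$. It is therefore strict for the weights. By Lemma \ref{curve}, $W_{-k}(L/tL)$ is the image of $L\cap t^kL'$. By Lemma \ref{lattices_alg}, $\bar\dt$ takes this image to $F^kV[\mu]$.

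Finally, the embedding $N^+[\la]\to L/tL$ of Proposition \ref{lattices_geom} is induced by $\Pc\to j_*\Pc_Y$, so it is strict too. Since $\bar\dt$ is injective on $L/tL$, the assertion follows.
\end{proof}

\subsection{Complete reducibility}
Combining Propositions \ref{radical}, \ref{W-Casimir} and \ref{W-proj}, we obtain the main result.

\begin{thm}\label{main}
Let $V$ and $Z$ be arbitrary irreducible highest weight $U_q(\g)$-modules, with $q$ not a root of unity. Let $F^kV$ be the filtration (\ref{filtration}) defined by $p_\g(\zt+t\eta)$. Then
$$
V_Z^+\subset F^0V,\qquad \ker\theta_{V,Z}=V_Z^+\cap F^1V,
$$
and for all $k\geqslant1$
$$
V_Z^+\cap F^kV=\bar\dt\Bigl((V\tp Z)^+\cap(\Omega-1)^k(V\tp Z)\Bigr).
$$
In particular, these intersections do not depend on $\eta$.
\end{thm}

In other words, every $v\in V_Z^+$ is a limit of $p_\g(\zt+t\eta)w(t)$ with regular $w(t)$, and $\theta_{V,Z}v=0$ exactly when $w$ can be chosen with $w(0)=0$.

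\begin{corollary}\label{equivalence}
The following conditions are equivalent:
\begin{enumerate}
\item[i)] $V\tp Z$ is completely reducible;
\item[ii)] $V_Z^+\cap F^1V=0$;
\item[iii)] the Casimir element $\vb$ is diagonalizable on $V\tp Z$;
\item[iv)] $\mathcal R_{21}\mathcal R$ is diagonalizable on $V\tp Z$.
\end{enumerate}
More generally, all Jordan blocks of $\vb$ on $V\tp Z$ have size at most $k$ if and only if $V_Z^+\cap F^kV=0$.
\end{corollary}
\begin{proof}
Conditions i) and ii) are equivalent by Theorems \ref{criterion} and \ref{main}. Conditions iii) and iv) are equivalent because $\vb\tp\vb$ acts by a scalar.

Let $\mathbf n$ be the nilpotent part of $\vb$ on $N$; it is a module endomorphism. Singular vectors are fixed by $\Omega$, so $N^+\cap(\Omega-1)^kN=N^+\cap\mathbf n^kN$. The submodule $\mathbf n^kN$ contains a singular vector unless it is zero. Thus $\mathbf n^k=0$ if and only if $V_Z^+\cap F^kV=0$. For $k=1$ this is the equivalence of ii) and iii).
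\end{proof}

In particular, regularity of $p_\g(\zt+t\rho)$ on $V$ is enough for complete reducibility. One need not check that any regularized vectors are singular.

\begin{corollary}
The tensor product of two irreducible highest weight modules over the Lie algebra $\g$ is completely reducible if and only if the quadratic Casimir element $\mathsf C$ is diagonalizable on it.
\end{corollary}
\begin{proof}
The equivalence of i) and iii) concerns matrices over the field generated by $q$ and the numbers $q^{(\nu,\al)},q^{(\zt,\al)}$. Such a field embeds in $\C$, so the equivalence also holds over $\C((\hbar))$ with $q=e^\hbar$.

By \cite{D1,D2}, there is an isomorphism of algebras $U_\hbar(\g)\simeq U(\g)[[\hbar]]$ that is the identity on $\h$ and takes $\vb$ to $e^{-\hbar\mathsf C}$. It makes the two coproducts conjugate by a twist of zero weight. A $\g$-module $M$ with finite dimensional weight spaces thus gives a $U_q(\g)$-module $M_\hbar=\bigoplus_\xi M[\xi]((\hbar))$. It has the same weight submodules as the $\g$-module $M\tp\C((\hbar))$, since subspaces of the weight spaces are $\hbar$-adically closed.

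Hence $V_\hbar$ and $Z_\hbar$ are irreducible, and $V_\hbar\tp Z_\hbar\simeq(V\tp Z)_\hbar$. This module is completely reducible if and only if $V\tp Z$ is. The element $\vb$ is diagonalizable on it if and only if $\mathsf C$ is diagonalizable on $V\tp Z$.
\end{proof}

\section{Applications and examples}
\subsection{The case of multiplicity free weights}
Put $d(\xi)=\dim V[\xi]$. For $\al\in\mathrm R^+$ let $\epsilon_\al(z)$ be $1$ if $[z]_{q_\al}=0$, and $0$ otherwise. Define
$$
m(\mu)=\sum_{\al\in\mathrm R^+}\sum_{k\geqslant1}d(\mu+k\al)\Bigl(\epsilon_\al\bigl((\mu+\zt+\rho,\al^\vee)+k\bigr)-\epsilon_\al\bigl((\zt+\rho,\al^\vee)-k\bigr)\Bigr).
$$

\begin{propn}\label{det}
The determinant of $P(t)$ on $V[\mu]$ is $t^{-m(\mu)}$ times a unit of $A$. Suppose that all weights of $V_Z^+$ have multiplicity one in $V$. Then $m(\mu)\geqslant0$ for these weights, and the supremum of the sizes of Jordan blocks of $\vb$ on $V\tp Z$ is one plus the supremum of these $m(\mu)$. In particular, $V\tp Z$ is completely reducible if and only if they all vanish.
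\end{propn}
\begin{proof}
In a Verma module over $U_q(\mathfrak{sl}(2))$, the operator $p(z)$ acts on the vector $f^l1$ of weight $x$ by
\begin{equation}\label{eigen}
q^{-l(x+l+1)}\prod_{k=1}^l\frac{[z-k]_q}{[z+x+k]_q},
\end{equation}
see \cite[Section 2.4]{M3}. The determinant of $p_\al(z)$ on $V[\mu]$ is multiplicative in exact sequences of modules over the root subalgebra. So it depends only on the character. Expanding the character in Verma characters, we find that it is proportional to
$$
\prod_{k\geqslant1}\left(\frac{[z-k]_{q_\al}}{[z+(\mu,\al^\vee)+k]_{q_\al}}\right)^{d(\mu+k\al)}.
$$
This gives the first assertion. If $d(\mu)=1$, then $F^kV[\mu]\neq0$ exactly when $k\leqslant m(\mu)$. Now apply Theorem \ref{main} and Corollary \ref{equivalence}.
\end{proof}

The tensor factors may be interchanged. So this applies whenever one of them has multiplicity free weights, as the base module for the quantum sphere in \cite[Section 5]{M2} does.

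\subsection{On regularization of the projector}\label{Sec_reg}
The hypothesis of \cite[Theorem 3.2]{M2} is that $p_\g$ has a regularization with values in $N^+$ on ${}^+V_Z\tp1_Z$. Here ${}^+V_Z\subset V$ is a complement to the annihilator of $V_Z^+$, so ${}^+V_Z\tp 1_Z$ maps onto $N/\g_-N$. Since every shifted projector is the identity modulo $\g_-N$, the hypothesis gives $N=N^++\g_-N$. By (\ref{dim}) the sum is direct, and $N$ is completely reducible.

The following examples show that the two obvious strengthenings of Theorem \ref{main} are false.

\medskip\noindent\emph{The limit of the projector need not invert the twist.} Let $\g=\mathfrak{sl}(3)$, and let $V$ be the natural module with basis $v_1$, $v_2=f_1v_1$, $v_3=f_2v_2$. Take $(\zt,\al_1)=0$ and $(\zt,\al_2)=-1$, so that $f_11_Z=0$. The vector
$$
u=v_3\tp1_Z+q^{-1}v_2\tp f_21_Z-v_1\tp f_1f_21_Z
$$
is singular. Modulo $\g_-N$ we have $v_2\tp f_21_Z\equiv-q\,v_3\tp1_Z$ and $v_1\tp f_1f_21_Z\equiv q^2v_3\tp1_Z$. Hence $u\equiv-q^2v_3\tp1_Z$, and $\theta_{V,Z}v_3=-q^2v_3$.

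Put $\eta_i=(\eta,\al_i)$. By (\ref{eigen}), $P(t)$ is regular on $v_1$ and $v_2$, and
$$
P(t)v_3=q^{-2}\frac{[t\eta_2-1]_q}{[t\eta_2]_q}\,\frac{[t(\eta_1+\eta_2)]_q}{[1+t(\eta_1+\eta_2)]_q}\,v_3\ \longrightarrow\ -q^{-2}\frac{\eta_1+\eta_2}{\eta_2}\,v_3 .
$$
So $P(t)$ is regular on all of $V$, and $V\tp Z$ is completely reducible. Nevertheless $P(0)v_3\neq\theta_{V,Z}^{-1}v_3$ for every strictly dominant $\eta$.

\medskip\noindent\emph{Poles outside $V_Z^+$ can occur in a completely reducible product.} Let $\g=\mathfrak{sl}(4)$, let $Z$ be trivial, and let $V$ be the irreducible Verma module of highest weight $-\rho$. Take $\bt=\al_1+\al_2+\al_3$. Only the terms with $k=1$ contribute to $m(\mu)$.

The denominators vanish for the roots $\al_1,\al_3,\al_1+\al_2,\al_2+\al_3$, with multiplicities $2,2,1,1$. The numerators vanish for $\al_1,\al_2,\al_3$, with multiplicities $2,1,2$. Thus $m(\mu)=1$, and $P(t)$ has a pole, although $V\tp Z=V$ is irreducible. So the intersection with $V_Z^+$ cannot be omitted from Corollary \ref{equivalence}. We do not know whether it can be omitted when $V$ is finite dimensional.

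\end{document}
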